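\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Optimal Hersch--Payne--Schiffer constants]{On the optimal constants in the
Hersch--Payne--Schiffer inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $4\pi^2C_{p,q}$ be the supremum of the product of the $p$-th and $q$-th
nonzero Steklov eigenvalues over simply connected planar domains of unit mass.
Girouard and Polterovich proved that $C_{p,p}=C_{p,p+1}=p^2$. For a general gap
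$g=q-p$, the Hersch--Payne--Schiffer bound exceeds $p^2$ by at least $p(g-1)$.
We show that $C_{p,q}\le p^2+3g^2$ for all $p\le q$, and that
$C_{p,q}=p^2+(2+o(1))\,g(g-1)$ as $q/p\to1$. The asymptotic value is realized by
gluing together $g-1$ disks and $p-g+1$ weighted ellipses.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Steklov eigenvalue problem}
Consider a bounded simply connected Lipschitz domain $\Omega\subset\R^2$ with a
density $0\le\rho\in L^\infty(\partial\Omega)$ of mass
$M=\int_{\partial\Omega}\rho\,ds>0$. The \emph{Steklov eigenvalues}
$0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which the
problem
\[
 \Delta u=0\ \text{ in }\Omega,\qquad
 \partial_\nu u=\sigma\rho u\ \text{ on }\partial\Omega
\]
has a nonzero solution. They are the min-max values of the Rayleigh quotient
$\int_\Omega|\nabla u|^2/\int_{\partial\Omega}u^2\rho\,ds$. We use the
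normalization
\[
 \lambda_j=\frac{\sigma_jM}{2\pi},
\]
in which a disk with constant density has the spectrum $0,1,1,2,2,\dots$

\subsection{Upper bounds on products of eigenvalues}
For $1\le p\le q$ put
\[
 C_{p,q}=\sup_{\Omega,\rho}\lambda_p\lambda_q,\qquad g=q-p.
\]

\begin{question}\label{quest}
What is the value of $C_{p,q}$?
\end{question}

Weinstock \cite{W} proved that $\lambda_1\le1$, and Hersch and Payne \cite{HP}
that $1/\lambda_1+1/\lambda_2\ge2$. Hersch, Payne and Schiffer \cite{HPS} showed
that
\begin{equation}\label{hps}
 C_{p,q}\le\Big\lfloor\frac{p+q}2\Big\rfloor^2 .
\end{equation}
In particular,
\begin{equation}\label{hps1}
 \lambda_j\le j\quad\text{for all }j,\qquad\text{and so}\qquad C_{p,q}\le pq .
\end{equation}
Using domains that degenerate to $p$ identical disks, Girouard and Polterovich
\cite{GP} proved that \eqref{hps} is sharp for $g\le1$:
\begin{equation}\label{gp}
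 C_{p,p}=C_{p,p+1}=p^2 .
\end{equation}
It follows that $C_{p,q}\ge p^2$ for all $q\ge p$. For $g\ge2$ this leaves a wide
margin, since both upper bounds above are at least $p^2+p(g-1)$.

\subsection{Main results}
Our first theorem extends \eqref{gp} to arbitrary gaps. Throughout the paper, $C$
and the constants in $O(\cdot)$ are absolute.

\begin{theorem}\label{main}
For all $1\le p<q$,
\begin{equation}\label{asym}
 -C\,\frac{g^3}{p}\log\Big(2+\frac pg\Big)\ \le\ C_{p,q}-p^2-2g(g-1)\ \le\
 C\,\frac{g^3}{p}.
\end{equation}
In particular, $C_{p,q}=p^2+(2+o(1))\,g(g-1)$ as $q/p\to1$, and for every fixed
$g$,
\[
 \lim_{p\to\infty}\big(C_{p,p+g}-p^2\big)=2g(g-1).
\]
\end{theorem}

For example, $C_{p,p+2}=p^2+4+o(1)$, whereas \eqref{hps} and \eqref{hps1} give
only $C_{p,p+2}\le p^2+2p$. Thus $p$ identical disks cease to be optimal at $g=2$
when $p$ is large, although $\sqrt{C_{p,q}}-p\to0$ as long as $g=o(\sqrt p)$.

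The second theorem has explicit constants.

\begin{theorem}\label{explicit}
If $1\le p<q\le2p$, then
\begin{equation}\label{linear}
 \lambda_p\le p-\frac{2p+1-q}{2}\,
 \min\Big\{1-\frac{\lambda_p}{\lambda_q},\,\frac13\Big\}.
\end{equation}
Moreover, for all $1\le p\le q$,
\begin{equation}\label{three}
 \sigma_p\,\sigma_q\,M^2\le4\pi^2\big(p^2+3(q-p)^2\big).
\end{equation}
\end{theorem}

\begin{remark}
When $\lambda_q\le\frac32\lambda_p$, inequality \eqref{linear} reads
\[
 \frac{q-1}{\lambda_p}+\frac{2p+1-q}{\lambda_q}\ge2,
\]
which for $p=1$ is the Hersch--Payne inequality. It also follows from
\eqref{linear} that $\lambda_{p+1},\dots,\lambda_{2p}$ tend to $p$ along every
sequence of domains with $\lambda_p\to p$.
\end{remark}

\begin{remark}
The constants $C_{p,q}$ do not change if one requires $\rho\equiv1$. Indeed, by
boundary homogenization \cite{BN,KL}, the normalized eigenvalues of a weighted
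problem are limits of those of simply connected domains with unit density. The
proofs below do not use this fact.
\end{remark}

Theorem \ref{main} answers Question \ref{quest} asymptotically in the range
$g=o(p)$. It gives neither the exact value of any $C_{p,q}$ with $g\ge2$, nor the
asymptotics when $q/p$ stays away from $1$. We also do not know whether
$C_{p,q}\le p^2+2g(g-1)$ always holds. By \eqref{gp} and \eqref{hps1}, it does if
$g\le1$ or $g\ge p/2+1$.

\subsection{Discussion}
The following results are the closest to ours.
\begin{itemize}
\item[--] Fraser and Schoen \cite{FS} showed that $\lambda_p<p$ for smooth metrics
on the disk and all $p\ge2$; the case $p=2$ is in \cite{GP}, and see also
\cite{V}. They also proved that the spectrum converges when a fixed collection of
surfaces is glued by shrinking necks. In our example the number of pieces grows
and the interaction through the necks is essential.
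\item[--] Inequality \eqref{hps} was extended to orientable surfaces of any
topology by Girouard and Polterovich \cite{GP2} and by Karpukhin \cite{K}. On the
disk these bounds reduce to \eqref{hps}. See \cite{CGGS} for a survey.
\item[--] Petrides \cite{P} found a family of weighted ellipses with
$\lambda_1\lambda_2=1$. They are the main building blocks of our example.
\end{itemize}

Our upper bounds do not use the pairs of conjugate harmonic functions of
\cite{HPS}. As in Hersch's argument \cite{H}, the test functions are the
components of a map into a sphere, but here the sphere has high dimension. The
construction draws on three classical ideas: Clark's orthonormal bases \cite{Cl},
the Borsuk--Ulam theorem on the sphere of Blaschke products, as used by Fisher
and Micchelli \cite{FM}, and the contact measure of John's ellipsoid \cite{J}.

\subsection{Plan of the paper}
Section \ref{example} contains the example that gives the lower bound in
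\eqref{asym}. In Section \ref{symbols} we express the Dirichlet energy through
matrices associated with a Blaschke product. The test functions are constructed in
Section \ref{test}. In Section \ref{rayleigh} we estimate their energy, to first
order for Theorem \ref{explicit} and to second order for the upper bound in
\eqref{asym}.

\section{Maximization of the product: an example}\label{example}

\subsection{Elliptic and round cells}
In this section $\mathcal D(u)=\int|\nabla u|^2$. For small $d>0$ put
\[
 a=e^{-d},\qquad b=e^{d},\qquad \eta=d^4,\qquad T=\log(1/\eta).
\]
An \emph{elliptic cell} is the domain $\{ax^2+by^2<1\}$ with the density
$(a^2x^2+b^2y^2)^{-1/2}$ from \cite{P} and one marked point $(a^{-1/2},0)$. In the
parametrization $(a^{-1/2}\cos\theta,b^{-1/2}\sin\theta)$ we have
$\rho\,ds=d\theta$, so its mass is $2\pi$. The coordinates $x,y$ are
eigenfunctions with eigenvalues $a,b$.

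A \emph{round cell} is the unit disk with the density $1/a$ and two marked points
$(1,0)$ and $(0,1)$. Its mass is $2\pi e^d$, and both $x$ and $y$ have eigenvalue
$a$. Cells of both types tend smoothly to the unit disk with $\rho\equiv1$ as
$d\to0$. Hence all their other nonzero eigenvalues exceed $3/2$.

For each marked point, let $\zeta$ map the cell conformally onto the upper
half-plane, sending this point to $0$ and the origin to $i$. We \emph{truncate}
the cell by deleting the sets $\{|\zeta|\le\eta^2\}$ and setting the density to
zero on $\{|\zeta|<\eta\}$. This changes the mass by $O(\eta)$. The semicircles
$\{|\zeta|=\eta^2\}$ are called \emph{seams}. The mean of $u$ over the $i$-th
seam, with respect to $\arg\zeta$, is denoted by $\beta_i$.

\begin{lemma}\label{cell}
On a truncated cell, all $u\in H^1$ in the kernel of a certain linear functional
satisfy
\begin{align}
 \coth T\cdot\mathcal D(u)&\ge a\int u^2\rho\,ds,\label{cella}\\
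 \coth T\cdot\mathcal D(u)&\ge b\int u^2\rho\,ds-2\pi d\,(1+CdT)\sum_i\beta_i^2.
 \label{cellb}
\end{align}
\end{lemma}

\begin{proof}
On the $i$-th semicircle $\{|\zeta|=\eta\}$ write
$u=\beta_i'+\sum_{j\ge1}c_j\cos(j\arg\zeta)$. By separation of variables, the
energy of $u$ in $\{\eta^2<|\zeta|<\eta\}$ is at least
\[
 \frac\pi T(\beta_i-\beta_i')^2+\frac\pi2\sum_j j\tanh(jT)\,c_j^2 .
\]
Define $\tilde u$ on the whole cell by replacing $u$ in $\{|\zeta|<\eta\}$ with
$\beta_i'+\sum c_j\re(\zeta/\eta)^j$, whose energy is $\frac\pi2\sum jc_j^2$. Then
\[
 \coth T\cdot\mathcal D(u)\ge\mathcal D(\tilde u)+\frac\pi T|\beta-\beta'|^2,
 \qquad \int u^2\rho\,ds\le\int\tilde u^2\rho\,ds,
\]
where integrals of $\tilde u$ refer to the untruncated cell. We impose the
condition $\int\tilde u\rho\,ds=0$, which gives \eqref{cella}.

Write $\tilde u=\xi_1x+\xi_2y+v$ with $v$ orthogonal to $1,x,y$ in
$L^2(\rho\,ds)$. Put $\xi=\xi_1$ for an elliptic cell and $\xi=(\xi_1,\xi_2)$ for
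a round one. A coordinate with eigenvalue $a$ has squared norm $\pi/a$. So for
$b\le9/8$,
\[
 \coth T\cdot\mathcal D(u)-b\int u^2\rho\,ds\ge S-\pi(e^{2d}-1)|\xi|^2,\qquad
 S=\frac14\mathcal D(v)+\frac\pi T|\beta-\beta'|^2 .
\]
The mean of $v$ over $\{|\zeta|=1\}$ is $O(\sqrt{\mathcal D(v)})$ by the trace and
Poincar\'e inequalities. By radial integration, its mean over $\{|\zeta|=\eta\}$
is $O(\sqrt{T\mathcal D(v)})$. On the latter semicircle, the coordinate that
vanishes at the marked point has mean zero by symmetry, and the other one has mean
$1+O(d)$. Hence $|\xi|\le(1+Cd)|\beta|+C\sqrt{TS}$. Now \eqref{cellb} follows from
$(h_1+h_2)^2\le h_1^2/(1-\delta)+h_2^2/\delta$, with $\delta$ a large constant
multiple of $dT$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}
Since $C_{p,q}\ge p^2$, we may assume that $\gamma=g/p$ is smaller than a suitable
absolute constant. Take $g$ unit disks with zero density, called \emph{hubs}. Join
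them in a chain by $g-1$ truncated round cells. Then attach $p-g+1$ truncated
elliptic cells, at most $\lceil p/g\rceil$ to each hub. Every seam is sewn,
linearly in the angular variables, to a boundary arc of a hub of length $2\pi/J$,
where $J=p/g+4$. These arcs can be chosen disjoint.

The result is a simply connected bordered Riemann surface. Its uniformizing map
onto the unit disk $\D$ extends analytically across the boundary arcs that carry
the density. So we obtain an admissible density on $\D$, and we may compute its
Rayleigh quotients piece by piece.

If $u$ has mean zero on the boundary of a hub, then the means over the seams of
this hub satisfy
\[
 \sum_i\beta_i^2\le\frac J{2\pi}\int_0^{2\pi}u^2\,d\theta
 \le\frac J{2\pi}\int_{\rm hub}|\nabla u|^2 .
\]
Choose $d=\gamma(1-C_1\gamma\log(1/\gamma))$, with $C_1$ so large that
$dJ(1+CdT)\le1$. Then the energy in the hubs absorbs the last term of
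\eqref{cellb}. We sum \eqref{cella} under $p$ linear conditions, one for each
cell, and \eqref{cellb} under $p+g$ conditions, one for each cell or hub. The
max-min principle gives
\[
 \sigma_p\ge a\tanh T,\qquad\sigma_q\ge b\tanh T .
\]
Since $ab=1$ and $M\ge2\pi(p+(g-1)d)(1-Cd^4)$, we conclude that
\[
 C_{p,q}\ge p^2+2p(g-1)d-Cp^2d^4\ge p^2+2g(g-1)-Cg^2\gamma\log(1/\gamma).
\]
This is the lower bound in \eqref{asym}.\qed

\section{Blaschke products and matrix symbols}\label{symbols}

\subsection{Conformal mapping to a disk}
From now on $(\Omega,\rho)$ is arbitrary. We pull back $\rho\,ds/M$ by a Riemann
map $\D\to\Omega$ to a probability measure $\mu$ on $S^1$. Since $\partial\Omega$
is rectifiable, $\mu$ is absolutely continuous with respect to the normalized arc
length $dm$. Let $\varphi_0,\varphi_1,\ldots\in L^2(\mu)$ be the boundary values
of the real eigenfunctions. For a smooth, possibly vector-valued function $u$ on
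$S^1$ put
\begin{equation}\label{douglas}
 E(u)=\sum_{j\in\mathbb Z}|j|\,|\hat u(j)|^2
 =\iint\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dm(x)\,dm(y).
\end{equation}
The harmonic extension of $u$ has Dirichlet integral $2\pi E(u)$. By conformal
invariance,
\begin{equation}\label{var}
 \lambda_j\int|u|^2d\mu\le E(u)\qquad\text{if }
 u\perp\varphi_0,\dots,\varphi_{j-1}\text{ in }L^2(\mu).
\end{equation}

\subsection{Rational functions}
Let $B$ be a Blaschke product of degree $r$ with zeros $z_1,\dots,z_r$, and let
$Q=\prod(1-\bar z_jz)$. On $S^1$ we have $B=e^{i\theta_0}z^r\bar Q/Q$. With $H^2$
denoting the Hardy space, put
\[
 R_B=\{u\in L^2(S^1;\R):\ Bu\in H^2\}.
\]
A real function $u$ lies in $R_B$ exactly when $u|Q|^2$ has no frequencies below
$-r$. So $R_B$ consists of the quotients of real trigonometric polynomials of
degree at most $r$ by $|Q|^2$, and $\dim R_B=2r+1$. If $\tilde B$ divides $B$,
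then $R_{\tilde B}\subset R_B$.

\subsection{Matrix symbols}
Let $r\ge1$. The $r$-dimensional space $K=H^2\ominus BH^2$ has the reproducing
kernels
\[
 k_x(z)=\frac{1-\overline{B(x)}B(z)}{1-\bar xz},\qquad
 \|k_x\|^2=|B'(x)|,\qquad x\in S^1 .
\]
Let $e_x=k_x/\|k_x\|$, and let $P_x$ be the orthogonal projection of $K$ onto
$\mathbb Ce_x$. For $x\ne y$,
\begin{equation}\label{omega}
 \omega_{xy}:=|\langle e_x,e_y\rangle|^2
 =\frac{|B(x)-B(y)|^2}{|x-y|^2\,|B'(x)|\,|B'(y)|}.
\end{equation}
Hence $\{e_x:B(x)=\zeta\}$ is an orthonormal basis of $K$ for each $\zeta\in S^1$;
this is Clark's basis \cite{Cl}. Define the \emph{symbol} of a smooth real
function $u$, and its Fourier coefficients, by
\[
 \mathbf u(\zeta)=\sum_{B(x)=\zeta}u(x)P_x,\qquad
 u_j=\int\mathbf u(\zeta)\,\bar\zeta^{\,j}\,dm(\zeta).
\]
The symbol of a product is the product of the symbols. Also $u_{-j}=u_j^*$ and
$\mathbf u(B(x))e_x=u(x)e_x$.

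The norm of a matrix is the Hilbert--Schmidt norm unless it is marked otherwise.
For a vector-valued function $U=(U^i)$, squared norms are summed over the
components. If $|U|\le1$, then $\sum_i\mathbf U^i(\zeta)^2\le I$, with equality if
$|U|\equiv1$. Integrating in $\zeta$, we get
\begin{equation}\label{row}
 \sum_{i,j}(U^i_j)^*U^i_j=\sum_{i,j}U^i_j(U^i_j)^*\le I .
\end{equation}

\begin{lemma}\label{energy}
We have $\sum_j\|u_j\|^2=\int u^2|B'|\,dm$ and $\sum_j|j|\,\|u_j\|^2=E(u)$. In
particular, if $|V|\equiv1$, then
\begin{equation}\label{sphere}
 E(V)=r-\|V_0\|^2+\sum_{|j|\ge2}(|j|-1)\|V_j\|^2 .
\end{equation}
If $u,w\in R_B$, then $u_j=0$ for $|j|\ge2$, and $u_1w_1=w_1u_1$.
\end{lemma}

\begin{proof}
The first identity follows from the change of variables $\zeta=B(x)$. Next,
\[
 \|\mathbf u(\zeta)-\mathbf u(\zeta')\|^2
 =\sum_{B(x)=\zeta}\ \sum_{B(y)=\zeta'}(u(x)-u(y))^2\,\omega_{xy}.
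\]
Divide by $|\zeta-\zeta'|^2$ and integrate. By \eqref{omega} and \eqref{douglas}
we get $E(\mathbf u)=E(u)$, which is the second identity. For $f,f'\in K$ we have
$\langle u_jf,f'\rangle=\int u\bar B^jf\bar f'\,dm$. If $u\in R_B$ and $j\le-2$,
this vanishes because $u\bar B^jf\in BH^2$. Finally, $u_1w_1$ and $w_1u_1$ both
equal $(uw)_2$.
\end{proof}

\section{Construction of test functions}\label{test}

\subsection{A rational map into a sphere}
Assume that $p<q\le2p$, and put
\[
 n=2p+1-q=p-g+1 .
\]
If $\deg B=p$, the functions in $R_B$ orthogonal to
$\varphi_0,\dots,\varphi_{q-1}$ form a space of dimension at least $n$. The idea is
to choose a basis $Y$ of this space that is as large as possible subject to
$|Y|\le1$. We complete $Y$ to a sphere-valued map by a complex function $X$. The
$2p$ real parameters in the zeros of $B$ are then used to make $X$ orthogonal to
$\varphi_0,\dots,\varphi_{p-1}$.

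\begin{proposition}\label{map}
Let $\chi:[0,\infty)\to(0,\infty)$ be continuous. There exist a Blaschke product
$B$ of degree $1\le r\le p$, a map $U=(X,Y):S^1\to\R^2\times\R^{2p+1}$ with
components in $R_B$, and a nonnegative measure $\tau$ on $S^1$, such that:
\begin{enumerate}
\item[(i)] $|X|^2+|Y|^2=1$;
\item[(ii)] $\chi(|Y|^2)X\perp\varphi_0,\dots,\varphi_{p-1}$ and
$\chi(|Y|^2)Y\perp\varphi_0,\dots,\varphi_{q-1}$ in $L^2(\mu)$;
\item[(iii)] $\tau$ is supported in $\{|Y|=1\}$, and
$\int Y\otimes Y\,d\tau\le I$;
\item[(iv)] the mass of $\tau$ is $t=\max\{n-3(p-r),0\}$.
\end{enumerate}
\end{proposition}

\subsection{A topological lemma}
We need a standard combination of the Borsuk--Ulam and Schauder theorems.

\begin{lemma}\label{top}
Let $\mathcal C$ be a nonempty compact convex subset of a Banach space. Let
$\Phi:S^k\times\mathcal C\to\mathcal C$ and $\Psi:S^k\times\mathcal C\to\R^k$ be
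continuous, with $\Phi$ even and $\Psi$ odd in the first variable. Then
$\Phi(x,\kappa)=\kappa$ and $\Psi(x,\kappa)=0$ at some point $(x,\kappa)$.
\end{lemma}

\begin{proof}
By Schauder approximation and compactness, we may assume that $\mathcal C$ is a
convex body in $\R^l$ whose interior contains $0$ and the image of $\Phi$. Then
$(\Psi,\kappa-\Phi)$ is a section of a vector bundle of rank $k+l$ over
$\R P^k\times\mathcal C$. The linear homotopy to the section
$(x_1,\dots,x_k,\kappa)$ has no zeros on the boundary. The latter section has
exactly one zero, and it is transversal. The lemma follows from the homotopy
invariance of the number of zeros modulo $2$.
\end{proof}

Let $\mathcal B$ be the set of Blaschke products of degree at most $p$, including
the unimodular constants. It is compact for locally uniform convergence in $\D$.
Since all its elements have norm one, this is the same as convergence in
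$L^2(dm)$. By the Carath\'eodory--Fej\'er theorem, the first $p+1$ Taylor
coefficients map $\mathcal B$ bijectively onto the boundary of a symmetric convex
body in $\mathbb C^{p+1}$. So there is an odd homeomorphism between $\mathcal B$
and $S^{2p+1}$; cf.\ \cite{FM}.

\subsection{Proof of Proposition \ref{map}}
\emph{Step 1: a penalized problem.} Fix $\eps\in(0,1)$ and a number $L\ge1/\eps$,
to be specified below. For continuous $\kappa\ge0$ define a Hilbert norm on the
real Sobolev space $H^1(S^1)$ by
\[
 [w]_\kappa^2=\int w^2\kappa^L\,dm+\eps\|w\|_{H^1}^2
 +\frac1\eps\sum_{j<q}\Big(\int\chi(\kappa)\,w\,\varphi_j\,d\mu\Big)^2 .
\]
For $B\in\mathcal B$, list a $[\,\cdot\,]_\kappa$-orthonormal basis of $R_B$,
padded with zeros, as a map $Y:S^1\to\R^{2p+1}$. Put
\[
 \Phi(B,\kappa)(x)=|Y(x)|^2=\max\{w(x)^2:\ w\in R_B,\ [w]_\kappa\le1\}.
\]
Since $H^1(S^1)$ is an algebra, $\Phi$ takes values in
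\[
 \mathcal C=\{\kappa\ge0:\ \|\kappa\|_{H^1}\le Cp/\eps\}.
\]
This is a compact convex subset of $C(S^1)$ that does not depend on $L$. By
equicontinuity, we can fix $L$ so large that
\begin{equation}\label{L}
 \kappa\in\mathcal C,\quad\int\kappa^{L+1}dm\le2p+1
 \quad\Longrightarrow\quad\kappa\le1+\eps .
\end{equation}

The map $\Phi$ is continuous on $\mathcal B\times\mathcal C$. Indeed, let
$B_i\to B$. Every $w\in R_B$ is an $H^1$-limit of functions $w_i\in R_{B_i}$: keep
the numerator, and form the denominator from those zeros of $B_i$ that tend to the
zeros of $B$. Conversely, every weak $H^1$-limit of functions $w_i\in R_{B_i}$ lies
in $R_B$, because $B_iw_i\in H^2$. So the maximum that defines $\Phi$ is continuous
in $(B,\kappa)$ for each $x$, and pointwise convergence in $\mathcal C$ is uniform.

Let $F$ be the outer function with $|F|^2=\max\{1+2\eps-\kappa,\eps\}$ on $S^1$ and
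$F(0)>0$. It is bounded by $2$ and depends continuously on $\kappa$ in $L^2(dm)$.
Put
\[
 X=B\bar F,\qquad
 \Psi(B,\kappa)=\Big(\int\chi(\kappa)X\varphi_j\,d\mu\Big)_{j<p}\in\mathbb C^p .
\]
Then $\Psi$ is continuous and odd in $B$, while $\Phi$ is even. Lemma \ref{top},
applied on an equator $S^{2p}\subset\mathcal B$, gives a pair $(B,\kappa)$ with
$\kappa=|Y|^2$ and $\Psi=0$.

Put $d\tau=\kappa^Ldm$. Orthonormality of the basis gives
\begin{equation}\label{apriori}
 \int Y\otimes Y\,d\tau\le I,\qquad
 \sum_{j<q}\Big|\int\chi(\kappa)Y\varphi_j\,d\mu\Big|^2\le(2p+1)\eps .
\end{equation}
Taking the trace, we get $\int\kappa^{L+1}dm\le2p+1$. Thus $\tau(S^1)\le2p+1$ by
H\"older's inequality, and $|X|^2+|Y|^2=1+2\eps$ by \eqref{L}. The function
$(1+2\eps-\kappa)|Q|^4$ is a positive trigonometric polynomial of degree at most
$2\deg B$. By the Fej\'er--Riesz theorem, $F=Q_1/Q^2$ for a polynomial $Q_1$ of
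degree at most $2\deg B$. Therefore the real and imaginary parts of
$X=e^{i\theta_0}z^{\deg B}\bar Q_1/|Q|^2$ belong to $R_B$.

\smallskip
\emph{Step 2: passage to the limit.} Give these objects the index $\eps$, and let
$\eps\to0$ along a subsequence. We may assume that $B_\eps\to B$ with $\deg B=r$.
Then $r$ zeros of $B_\eps$ tend to the zeros of $B$. We may assume that the others
tend to a set $Z\subset S^1$ of at most $p-r$ points. The trigonometric polynomials
$|Q_\eps|^2(X_\eps,Y_\eps)$ have bounded degree and size, so we may assume that
they converge. Then $(X_\eps,Y_\eps)$ converges boundedly, and locally uniformly on
$S^1\setminus Z$, to a map $U=(X,Y)$. Its components lie in $R_B$, since
$BU\in H^2$. Properties (i) and (ii) follow from Step 1. They show that $U$ is not
constant, so $r\ge1$.

Let $\tau$ be the restriction to $S^1\setminus Z$ of a weak limit of the measures
$\tau_\eps$. Since $L\to\infty$, it is supported in $\{|Y|=1\}$. By
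\eqref{apriori}, $G:=\int Y\otimes Y\,d\tau\le I$. This proves (iii).

\smallskip
\emph{Step 3: the mass of $\tau$.} Let $\tilde B_\eps$ be the factor of $B_\eps$
formed from the $r$ zeros that converge in $\D$. Consider the functions
$w\in R_{\tilde B_\eps}$ that vanish on $Z$ and satisfy
$\chi(\kappa_\eps)w\perp\varphi_0,\dots,\varphi_{q-1}$. As
$2r+1-q-(p-r)=n-3(p-r)$, they contain a subspace of dimension $t$. Along a
subsequence, these subspaces converge smoothly to a $t$-dimensional space
$\mathcal W\subset R_B$.

Let $w\in\mathcal W$ be the limit of $w_\eps$. Write $w_\eps=\xi_\eps\cdot Y_\eps$
with $|\xi_\eps|=[w_\eps]_{\kappa_\eps}$. Since $w$ vanishes on $Z$,
\[
 |\xi_\eps|^2=\int w_\eps^2\,d\tau_\eps+\eps\|w_\eps\|^2_{H^1}
 \longrightarrow\int w^2d\tau .
\]
So $w=\xi\cdot Y$ for a vector $\xi$ with $|\xi|^2=\xi\cdot G\xi$. As $G\le I$, this
means that $G\xi=\xi$. Hence $\dim\ker(I-G)\ge t$, and $\tau(S^1)=\tr G\ge t$.
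Multiplying $\tau$ by a constant in $[0,1]$, we obtain (iv).\qed

\section{Estimates on the Rayleigh quotient}\label{rayleigh}

\subsection{Contact points}
Let $B,U,\tau$ be as in Proposition \ref{map}, and put $\Delta=\|U_0\|^2$. By Lemma
\ref{energy},
\begin{equation}\label{EU}
 E(U)=r-\Delta .
\end{equation}
For $x$ in the support of $\tau$ we have $X(x)=0$. For such $x$ define
\[
 \alpha_x=B(x),\qquad w^x=U(x)\cdot U=Y(x)\cdot Y\in R_B,\qquad
 \mathbf v^x(\zeta)=\re(\bar\alpha_x\zeta)\,P_x .
\]
Thus $w^x(x)=1$, and the nonzero Fourier coefficients of $\mathbf v^x$ are
$v^x_1=\frac12\bar\alpha_xP_x$ and $v^x_{-1}=(v_1^x)^*$. By (iii), every
nonnegative quadratic form $\mathcal Q$ on $R_B$ satisfies
\begin{equation}\label{bessel}
 \int\mathcal Q(w^x)\,d\tau(x)\le\sum_i\mathcal Q(Y^i).
\end{equation}
Finally, put
\[
 A=\int P_x\,d\tau,\qquad \delta_x^2=\sum_{|j|\le1}\|w^x_j-v^x_j\|^2,\qquad
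 \Theta=E(Y)-\frac t2+4\Delta .
\]

\begin{lemma}\label{contact}
We have $A\le3I$ and
\[
 E(Y)\ge\int E(w^x)\,d\tau\ge\frac t2-3\Delta,\qquad
 \int\delta_x^2\,d\tau\le\Theta .
\]
In particular, $\Delta\le\Theta\le4p$.
\end{lemma}

\begin{proof}
Since $\mathbf w^x(\alpha_x)e_x=e_x$, every $f\in K$ satisfies
\[
 |\langle f,e_x\rangle|^2=|\langle\mathbf w^x(\alpha_x)f,e_x\rangle|^2
 \le3\sum_{|j|\le1}\|w^x_jf\|^2 .
\]
By \eqref{bessel} and \eqref{row}, the integral of the right side is at most
$3\|f\|^2$. So $A\le3I$.

Next, $\mathbf U(\zeta)+\mathbf U(-\zeta)=2U_0$ and $|U|\equiv1$. Hence
\[
 1=\|\mathbf U(-\alpha_x)e_x\|^2=\|2U_0e_x-U(x)e_x\|^2
 =4\|U_0e_x\|^2-4\langle w_0^xe_x,e_x\rangle+1 .
\]
Together with $\langle\mathbf w^x(\alpha_x)e_x,e_x\rangle=1$, this gives
$2\re\big(\alpha_x\langle w^x_1e_x,e_x\rangle\big)=1-\|U_0e_x\|^2$. Since
$E(w^x)=2\|w_1^x\|^2$, we obtain
\[
 0\le2\|w_1^x-v_1^x\|^2=E(w^x)-\frac12+\|U_0e_x\|^2 .
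\]
It remains to integrate. We have $\int\|U_0e_x\|^2d\tau\le3\Delta$ because
$A\le3I$. By \eqref{bessel}, $\int E(w^x)\,d\tau\le E(Y)$ and
$\int\|w_0^x\|^2d\tau\le\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
Let $0\le s\le1-\lambda_p/\lambda_q$. Suppose that $V=(V',V'')$ is smooth,
$|V|\equiv1$, $V'\perp\varphi_0,\dots,\varphi_{p-1}$ and
$V''\perp\varphi_0,\dots,\varphi_{q-1}$. Then \eqref{var} gives
\begin{equation}\label{ray}
 \lambda_p=\lambda_p\int|V|^2d\mu\le E(V)-sE(V'').
\end{equation}
Take $\chi\equiv1$, $V=(X,Y)$ and $s=\min\{1-\lambda_p/\lambda_q,1/3\}$. By
\eqref{EU}, Lemma \ref{contact} and (iv),
\[
 \lambda_p\le r-\Delta-s\Big(\frac t2-3\Delta\Big)\le r-\frac{st}2
 \le p-\frac{sn}2 .
\]
This is \eqref{linear}.

To prove \eqref{three}, we may assume by \eqref{hps1} that $1\le g\le p$ and
$p<\lambda_q\le q$. If $\lambda_p<\frac23\lambda_q$, then
\[
 \lambda_p\lambda_q\le\tfrac23q^2=p^2+2g^2-\tfrac13(p-2g)^2 .
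\]
Otherwise \eqref{linear} gives
$\lambda_p\lambda_q\le(q-1)\lambda_q^2/(2\lambda_q-n)$. The right side increases
with $\lambda_q$ for $\lambda_q\ge n$. So
\[
 \lambda_p\lambda_q\le\frac{(q-1)q^2}{2q-n}
 =p^2+\frac{(3g^2-2g)p+g^2(g-1)}{p+3g-1}\le p^2+3g^2 .
\]
This proves the theorem.\qed

\subsection{Second order estimates}
To replace $3g^2$ with $2g(g-1)$, we shall deform $U$ so that it imitates the
eigenfunctions of the elliptic cells. This requires more information on
$\kappa=|Y|^2$. Assume that $p\ge2$, and put $\Lambda=\sqrt{p\Theta}$. Note that
$\Theta\le2\Lambda$.

\begin{lemma}\label{Alemma}
We have $\|A\|^2\le t+O(\Lambda)$.
\end{lemma}

\begin{proof}
If $r=1$, then $t=0$ and $A=0$. So let $r\ge2$. Write $B(x)=e^{i\theta_x}$. All
double integrals below are with respect to $\tau\otimes\tau$. We have
$\|A\|^2=\iint\omega_{xy}$, and we split the integrand into
$\omega_{xy}\cos^2(\theta_x-\theta_y)$ and $\omega_{xy}\sin^2(\theta_x-\theta_y)$.

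The first part equals $\|\mathbf v^x(\alpha_y)e_y\|^2$. By (iii) and Lemma
\ref{contact},
\[
 \iint\|\mathbf w^x(\alpha_y)e_y\|^2=\iint w^x(y)^2\le t,\qquad
 \iint\|(\mathbf w^x-\mathbf v^x)(\alpha_y)e_y\|^2\le9\Theta .
\]
So this part contributes at most $(\sqrt t+3\sqrt\Theta)^2=t+O(\Lambda)$.

For the second part, note that
$\|[P_x,P_y]\|^2=2\omega_{xy}(1-\omega_{xy})$. Since $w_1^x$ and $w_1^y$ commute,
\[
 [v_1^x,v_1^y]=[v_1^x-w_1^x,\,w_1^y]+[v_1^x,\,v_1^y-w_1^y].
\]
By \eqref{bessel}, \eqref{row} and the bound $A\le3I$,
\begin{equation}\label{opb}
 \int(w^x_j)^*w^x_j\,d\tau\le I,\qquad\int(v^x_j)^*v^x_j\,d\tau\le I,
 \qquad |j|\le1 .
\end{equation}
With Lemma \ref{contact}, this gives $\iint\omega_{xy}(1-\omega_{xy})=O(\Theta)$.
Hence the pairs with $\omega_{xy}<0.9$ contribute $O(\Theta)$.

Now let $\omega_{xy}\ge0.9$. The continuous function $z\mapsto\omega_{xz}$ equals
$1$ at $x$ and vanishes at the other points of $B^{-1}(\alpha_x)$. So
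$\omega_{xz}=1/2$ for some $z\in S^1$. The triangle inequality for the angle
$\arccos\sqrt\omega$ gives $0.2\le\omega_{yz}\le0.8$. Since $P_z$ commutes with
$\mathbf w^x(B(z))$,
\[
 |\cos(\theta_z-\theta_x)|\,\|[P_x,P_z]\|
 =\|[(\mathbf v^x-\mathbf w^x)(B(z)),P_z]\|=O(\delta_x),
\]
and likewise with $y$ in place of $x$. Therefore
\[
 |\sin(\theta_x-\theta_y)|\le|\cos(\theta_z-\theta_x)|+|\cos(\theta_z-\theta_y)|
 =O(\delta_x+\delta_y).
\]
As $\int\omega_{xy}\,d\tau(y)\le3$, these pairs also contribute $O(\Theta)$.
\end{proof}

\begin{lemma}\label{moments}
The matrix Fourier coefficients of $\kappa$ and $\kappa U$ satisfy
\begin{gather*}
 \sum_j\|\kappa_j\|^2\le\frac{3t}8+O(\Lambda),\qquad
 \|(\kappa U)_3\|^2\le\frac t{32}+O(\Lambda),\\
 \|(\kappa U)_0\|^2+\|(\kappa U)_2\|^2=O(\Theta).
\end{gather*}
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to a matrix of norm $O(\sqrt\Theta)$. Let
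$\tilde\kappa=\int(w^x)^2d\tau(x)$. Then $0\le\kappa-\tilde\kappa\le1$ by (iii).
Lemmas \ref{energy} and \ref{contact} give
\[
 \sum_j\|\kappa_j-\tilde\kappa_j\|^2\le\int(\kappa-\tilde\kappa)|B'|\,dm
 \le\Delta+E(Y)-\int E(w^x)\,d\tau\le\Theta .
\]
For matrix families $S_x,T_x$ we have the Cauchy--Schwarz inequality
\[
 \Big\|\int S_xT_x\,d\tau\Big\|^2\le
 \Big\|\int S_xS_x^*\,d\tau\Big\|_{\rm op}\int\|T_x\|^2d\tau .
\]
We apply it and its adjoint version, using \eqref{opb} and Lemma \ref{contact}.
For any measurable $f$ with $|f|\le1$ we get
\begin{equation}\label{prod}
 \int f(x)\,w^x_iw^x_j\,d\tau\approx\int f(x)\,v^x_iv^x_j\,d\tau,
 \qquad |i|,|j|\le1 .
\end{equation}
Put $N=\int\bar\alpha_x^2P_x\,d\tau$. It follows that
\[
 \kappa_0\approx\tfrac12A,\qquad\kappa_1\approx0,\qquad\kappa_2\approx\tfrac14N,
\]
while $\kappa_j=0$ for $|j|\ge3$. Moreover, $\|N\|_{\rm op}\le3$ and
$\|N\|^2\le\iint\omega_{xy}=\|A\|^2$. So the first assertion follows from Lemma
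\ref{Alemma}. The third one follows from \eqref{row} and the identities
\[
 (\kappa U)_0=\kappa_0U_0+\kappa_1U_{-1}+\kappa_{-1}U_1,\qquad
 (\kappa U)_2=\kappa_2U_0+\kappa_1U_1 .
\]

By \eqref{prod}, $N\approx4\int(w_1^x)^2d\tau$ and
$N^*\approx4\int\alpha_x^4(w_1^x)^2d\tau$. Both right sides commute with every
$U^i_1$. In view of \eqref{row}, this gives $\|[N^*N,U_1]\|=O(\sqrt\Theta)$. Hence
\[
 \|NU_1\|^2-\|NU_{-1}\|^2=\sum_i\tr\big((U_1^i)^*[N^*N,U^i_1]\big)=O(\Lambda).
\]
On the other hand, $\|NU_1\|^2+\|NU_{-1}\|^2\le\|N\|^2$ by \eqref{row}. Thus
$\|NU_1\|^2\le t/2+O(\Lambda)$. Since
$(\kappa U)_3=\kappa_2U_1\approx\frac14NU_1$, the second assertion follows.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}}
If $g>p/16$, the bound follows from \eqref{hps1}. So let $g\le p/16$. We may assume
that $\ell:=\sqrt{\lambda_p\lambda_q}\ge p$. Since $\lambda_q\le q$,
\[
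 s:=1-\frac{\lambda_p}{\lambda_q}\le1-\frac{p^2}{q^2}\le\frac{2g}p\le\frac18 .
\]
Apply Proposition \ref{map} with $\chi(\kappa)=(1+2s\kappa)^{-1/2}$, and put
\[
 V=(V',V'')=\chi(|Y|^2)\,\big(X,\sqrt{1+2s}\;Y\big).
\]
Then $|V|\equiv1$, and \eqref{ray} applies. By Taylor's formula,
\[
 V=U+s\big((0,Y)-\kappa U\big)+s^2W,
\]
where $W=(f_1(\kappa)X,f_2(\kappa)Y)$ and $\|f_i\|_{C^1[0,1]}=O(1)$. By
\eqref{douglas}, the maps $\kappa U$ and $W$ have energy $O(E(U))=O(p)$. Also
$\|W_0\|^2=O(p)$. Lemma \ref{moments} now gives
\[
 \|V_0\|^2\ge\tfrac12\Delta-\|V_0-U_0\|^2\ge\tfrac12\Delta-O(s^2\Theta+s^4p).
\]
For $|j|\ge2$ we have $V_j=-s(\kappa U)_j+s^2W_j$, and $(\kappa U)_j=0$ for
$|j|\ge4$. The indices $j=\pm3$ have total weight $4$ in \eqref{sphere}. So
\begin{equation}\label{EV}
 E(V)\le r-\frac\Delta2+\frac{s^2t}8+O(s^2\Lambda+s^3p).
\end{equation}

Next, let $E(\cdot,\cdot)$ be the bilinear form of $E$. Then
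\[
 E(V'')=E(Y)+2s\big(E(Y)-E(Y,\kappa Y)\big)+O(s^2p).
\]
Since $Y_j=0$ for $|j|\ge2$, Lemmas \ref{energy} and \ref{moments} give
\[
 E(Y,\kappa Y)=\int\kappa^2|B'|\,dm-\langle Y_0,(\kappa Y)_0\rangle
 \le\frac{3t}8+O(\Lambda).
\]
As $E(Y)=t/2+\Theta-4\Delta=t/2+O(\Lambda)$, we obtain
\begin{equation}\label{EV2}
 E(V'')\ge\frac t2+\Theta-4\Delta+\frac{st}4-O(s\Lambda+s^2p).
\end{equation}

Insert \eqref{EV} and \eqref{EV2} into \eqref{ray}. The coefficient of $\Delta$ is
$4s-\frac12\le0$. Hence
\[
 \lambda_p\le r-t\Big(\frac s2+\frac{s^2}8\Big)-s\Theta
 +O\big(s^2\sqrt{p\Theta}+s^3p\big).
\]
Here $Cs^2\sqrt{p\Theta}-s\Theta=O(s^3p)$, and
$s/2+s^2/8=1-\sqrt{1-s}+O(s^3)$. Using $t\ge n-3(p-r)$, we conclude that
\[
 \lambda_p\le p-n\big(1-\sqrt{1-s}\big)+O(s^3p)
 =g-1+n\sqrt{\lambda_p/\lambda_q}+O(g^3/p^2).
\]
Multiply by $\lambda_q\le q$ to get $\ell^2\le(g-1)q+n\ell+O(g^3/p)$. Since
$n=p-g+1$, this is the same as
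\[
 (\ell-p)(\ell+g-1)\le g(g-1)+O(g^3/p).
\]
Finally, $\ell\ge p$ implies $\ell+p\le2(\ell+g-1)$. Therefore
\[
 \lambda_p\lambda_q-p^2\le2g(g-1)+O(g^3/p),
\]
which is the upper bound in \eqref{asym}.\qed

\end{document}
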